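# Two-sided bounds on the finite size shifts of the collective oscillations of a trapped Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sum rules bound the collective frequencies of a trapped condensate from above. We derive matching lower bounds for the monopole and quadrupole modes of a repulsive gas in a spherical harmonic trap, valid in Gross-Pitaevskii theory at $T=0$ for every atom number. The estimate $\sqrt{m_3/m_1}$ is always accurate to $0.5\%$ for the monopole and to $3.1\%$ for the quadrupole. Its errors in $\omega^2/\omega_{\rm ho}^2$ are also smaller than $9(a_{\rm ho}/R)^4$ and $38(a_{\rm ho}/R)^4$ respectively, where $R$ is the Thomas-Fermi radius. This proves the $(a_{\rm ho}/R)^4\log(R/a_{\rm ho})$ law for the finite size shifts, with an explicit remainder.

## I. Introduction

The frequencies of the lowest oscillations are among the most precisely measured properties of trapped Bose-Einstein condensates [1]. To extract small effects from them one needs the mean field prediction at the actual atom number $N$, together with its uncertainty.

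Stringari [2] obtained the frequencies in the Thomas-Fermi limit and gave sum rule estimates at finite $N$. Such estimates agree well with numerical solutions [3], but they are only upper bounds. Zambelli and Stringari [4] evaluated two of them for large condensates and found that both predict the same shift, proportional to $(a_{\rm ho}/R)^4\log(R/a_{\rm ho})$. A similar logarithm occurs for waves on a planar surface [5], whereas the boundary layer analysis of Fetter and Feder [6] found none. Agreement between two upper bounds does not bound the frequency from below, and an expansion in $a_{\rm ho}/R$ gives no error bar for a given sample.

Here we supply lower bounds, with explicit constants, for all values of $Na/a_{\rm ho}$, where $a>0$ is the scattering length. We know of no published bounds of this kind. The results are derived in Secs. III and IV from three inequalities, which are proved in the appendices.

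## II. Sum rules as a minimum principle

We set $\hbar=M=\omega_{\rm ho}=1$, so that $a_{\rm ho}=1$ and $R=(15Na)^{1/5}$. The ground state obeys

$$-\tfrac12\nabla^2\psi+\tfrac12r^2\psi+\psi^3=\mu\psi,\qquad \int\psi^2\,d\mathbf r=4\pi Na. \tag{1}$$

It is positive, smooth, radial and decreasing, and it decays rapidly together with its derivatives [7]. We write $\rho=\psi^2$ and denote averages with weight $\rho$ by $\langle\cdot\rangle$. The virial identity $2E_{\rm kin}-2E_{\rm ho}+3E_{\rm int}=0$ shows that

$$k=E_{\rm kin}/E_{\rm ho}$$

lies between $0$ (Thomas-Fermi limit) and $1$ (ideal gas).

With $L=-(2\rho)^{-1}\nabla\cdot\rho\nabla$, the Bogoliubov equations for the velocity potential $\theta$ reduce to $(L+2\rho)L\theta=\omega^2\theta$. Their frequencies give the low-lying many-body spectrum for $N\to\infty$ at fixed $Na$ [8]. The moments per particle of the operator $\sum_i\theta(\mathbf r_i)$ are

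$$m_1=\tfrac12\langle|\nabla\theta|^2\rangle,\qquad m_3=\langle L\theta\,(L+2\rho)L\theta\rangle. \tag{2}$$

In each angular momentum sector, the lowest nonzero $\omega^2$ is the infimum of $m_3/m_1$. We call the frequencies for $\ell=0$ and $\ell=2$ $\omega_{\mathcal M}$ and $\omega_{\mathcal Q}$. The choices $\theta=r^2$ and $\theta=x_1x_2$ give the known bounds [2,4]

$$\omega_{\mathcal M}^2\le5-k,\qquad \omega_{\mathcal Q}^2\le2+2k. \tag{3}$$

For a lower bound we must control all $\theta$. Smooth functions of compact support suffice, because $\psi L\psi^{-1}$ differs from the oscillator Hamiltonian by a smooth bounded potential.

We use the variable $s=r^2/2$, with primes denoting $d/ds$, and define

$$y=-\psi'/\psi,\qquad p=y',\qquad h=-\rho'=2y\rho.$$

The symbols $\langle\cdot\rangle_w$, Var and Cov refer to the normalized weight $w=\rho s^{3/2}$ on $s>0$. Appendix B shows that $y>0$, $p\ge0$ and $\langle h\rangle_w=1-k$. The form

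$$\mathcal E[u]=\big\langle s^2u''^2+s\,(2\rho+6y+6sp)\,u'^2\big\rangle_w \tag{4}$$

is therefore nonnegative.

For the monopole we put $u=\theta'$. Appendix A gives the exact result

$$\frac{m_3}{m_1}=\frac{\mathcal E[u]+\langle(4+h)u^2\rangle_w}{\langle u^2\rangle_w}. \tag{5}$$

For the quadrupole we put $\theta=x_1x_2f(s)$ and $U=f+\frac25sf'$. The same appendix shows that

$$\frac{m_3}{m_1}\ge\min\left\{4,\ \frac{\mathcal E[U]+\frac32\langle\rho sU'^2\rangle_w+\langle(4-2h)U^2\rangle_w}{\langle U^2\rangle_w}\right\}. \tag{6}$$

Constant $u$ and $U$ reproduce the values in (3).

## III. Finite-size corrections at arbitrary atom number

Let $\kappa=\langle r^{-2}\rangle/\langle r^2\rangle$ and define the positive number

$$\Gamma=\min\left\{\tfrac3{20}k(1-k),\ \tfrac25\kappa-\tfrac8{15}k^2\right\}. \tag{7}$$

Our main result is that, for every $Na>0$,

$$\boxed{\;0\le5-k-\omega_{\mathcal M}^2\le\frac{4\Gamma}{3+k},\qquad 0\le2+2k-\omega_{\mathcal Q}^2\le\frac{4\Gamma}{1-2\Gamma/(1-k)}\;} \tag{8}$$

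It follows from three inequalities, proved for arbitrary $u$ in Appendices C and D:

$$\operatorname{Var}u\le\tfrac14\mathcal E[u], \tag{9}$$

$$\langle hu^2\rangle_w\le\tfrac12\langle\rho su'^2\rangle_w+\frac{\langle hu\rangle_w^2}{1-k}, \tag{10}$$

$$\operatorname{Cov}(h,u)^2\le\Gamma\,\mathcal E[u]. \tag{11}$$

*Monopole.* Write $u=\bar u+\eta$ with $\langle\eta\rangle_w=0$, and let $c=\operatorname{Cov}(h,u)$. For $D>0$, the numerator of (5) minus $(5-k-D)\langle u^2\rangle_w$ equals

$$\mathcal E+D\bar u^2+2\bar uc+\langle h\eta^2\rangle_w-(1-k-D)\langle\eta^2\rangle_w .$$

By (9) and (11) this is at least

$$D\bar u^2+2\bar uc+\frac{3+k}{4\Gamma}c^2,$$

which is a perfect square for $D=4\Gamma/(3+k)$.

*Quadrupole.* Let $\bar U=\langle U\rangle_w$ and $c=\operatorname{Cov}(h,U)$, so that $\langle hU\rangle_w=(1-k)\bar U+c$. Subtract $(2+2k-D)\langle U^2\rangle_w$ from the numerator in (6). By (10), (11) and $\langle U^2\rangle_w\ge\bar U^2$, the difference is at least

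$$D\bar U^2-4\bar Uc+\Big(\frac1\Gamma-\frac2{1-k}\Big)c^2.$$

The last coefficient is positive by (7), and the expression is a perfect square when $D$ is the right-hand member of the quadrupole bound. Since $2+2k-D<4$, this completes the proof of (8).

The first entry of (7) gives bounds that involve only $k$:

$$5-k-\frac{3k(1-k)}{5(3+k)}\le\omega_{\mathcal M}^2\le5-k,\qquad 2+\frac{14k}{10-3k}\le\omega_{\mathcal Q}^2\le2+2k. \tag{12}$$

Both intervals shrink to a point in the ideal gas and Thomas-Fermi limits. For $0<k<1$, their widths relative to the upper ends never exceed $3/305$ and $3/50$. The sum rule frequencies are thus accurate to $0.5\%$ and $3.1\%$ throughout the crossover.

Equation (12) also controls the shift itself, however small it is. With $Y=k/(1-k)=2E_{\rm kin}/3E_{\rm int}$, it implies

$$Y\le\frac{5-\omega_{\mathcal M}^2}{\omega_{\mathcal M}^2-4}\le\frac65Y,\qquad \frac7{10}Y\le\frac{\omega_{\mathcal Q}^2-2}{4-\omega_{\mathcal Q}^2}\le Y. \tag{13}$$

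We can also quantify how nearly one mode exhausts the monopole sum rule. By (9), the quotient (5) is at least $8$ when $\bar u=0$. All higher monopole modes therefore have $\omega^2\ge8$. If they carry a fraction $\epsilon$ of the moment $m_1$ of $r^2$, then $5-k\ge(1-\epsilon)\omega_{\mathcal M}^2+8\epsilon$. Hence

$$\epsilon\le\frac{3k(1-k)}{5(3+k)^2}\le\frac1{80}\qquad\text{for every }N. \tag{14}$$

## IV. Results for large condensates and dependence on $N$

The Thomas-Fermi profile minimizes $E_{\rm ho}+E_{\rm int}$, with minimum $\frac5{14}NR^2$. Since $E_{\rm int}\le\frac23E_{\rm ho}$, it follows that $\langle r^2\rangle\ge\frac37R^2$. Appendix B shows that $\kappa\le3/\langle r^2\rangle^2$, so $\Gamma\le\frac{98}{15}R^{-4}$. Equation (8) then gives, again for every $N$,

$$0\le5-k-\omega_{\mathcal M}^2\le\frac{392}{45R^4},\qquad 0\le2+2k-\omega_{\mathcal Q}^2\le\frac{10}{10-3k}\,\frac{392}{15R^4}. \tag{15}$$

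The right-hand members are below $9R^{-4}$ and $38R^{-4}$, and they contain no logarithm.

For $R\to\infty$ one has $k=\frac{35}3R^{-4}[\log(R/C)+o(1)]$ with $C\simeq1.3$. This follows from the ground state expansion derived in Ref. [9] and proved by Gallo [10]. Inserting it in (15) yields

$$\omega_{\mathcal M}=\sqrt5\Big[1-\frac{7}{6R^4}\Big(\log\frac RC+\vartheta_{\mathcal M}\Big)\Big],\qquad
\omega_{\mathcal Q}=\sqrt2\Big[1+\frac{35}{6R^4}\Big(\log\frac RC-\vartheta_{\mathcal Q}\Big)\Big], \tag{16}$$

where $0\le\vartheta_{\mathcal M}\le\frac{56}{75}$ and $0\le\vartheta_{\mathcal Q}\le\frac{28}{25}$, up to terms that vanish as $R\to\infty$. The logarithms of Ref. [4] therefore belong to the exact Bogoliubov frequencies, and a correction of pure order $R^{-4}$ [6] is excluded.

The lower bound also constrains how the ground state depends on $N$. This dependence is smooth because $L+2\rho$ is invertible. Let $\Lambda=m_1/m_{-1}$ for the operator $r^2$. Then $\omega_{\mathcal M}^2\le\Lambda\le5-k$, and the compressibility sum rule [4] reads

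$$\frac{d\log\langle r^2\rangle}{d\log N}=2-\frac8\Lambda.$$

We combine this with $d(E/N)/d\log N=E_{\rm int}/N$ and the virial relations $E=\frac13(5+k)E_{\rm ho}$ and $E_{\rm int}=\frac23(1-k)E_{\rm ho}$. The result is

$$-\frac{d\log Y}{d\log N}=\frac4\Lambda\Big[1-\frac{(2+k)(5-k-\Lambda)}{k(1-k)}\Big].$$

By (12), the right side lies between $4(9+2k)/[5(5-k)(3+k)]$ and $1$. Therefore

$$\frac{12}{25}\le-\frac{d\log Y}{d\log N}\le1. \tag{17}$$

Thus $k$ decreases strictly with $N$. Together with (13), this shows that multiplying $N$ by $1.5$ or more always raises the exact monopole frequency. Multiplying it by $2.2$ or more always lowers the exact quadrupole frequency.

## V. Conclusions

We have enclosed the monopole and quadrupole frequencies of a spherical condensate between explicit functions of ground state averages, at every repulsive coupling. The enclosure contains the logarithmic law of Ref. [4] as a limiting case and gives the sum rule method an error bar at finite $N$.

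The constants are not claimed to be optimal, and the bounds do not fix the limits of $\vartheta_{\mathcal M}$ and $\vartheta_{\mathcal Q}$. Deformed traps, and monotonicity of the frequencies under arbitrarily small changes of $N$, are not covered.

## Appendix A: The cubic moment of an arbitrary operator

The following calculation is a Bochner identity. Its kinetic part is the Hessian of the Fisher information under displacements, whose positivity at log-concave densities was noted by Conforti [11].

Let $\boldsymbol\xi=\nabla\theta$ and $B_{ij}=-\partial_i\partial_j\log\psi=y\delta_{ij}+p\,x_ix_j$. Then $\nabla L\theta=L\boldsymbol\xi+B\boldsymbol\xi$. Dividing (1) by $\psi$ and differentiating twice gives

$$LB_{ij}+(B^2)_{ij}=\delta_{ij}+\partial_i\partial_j\rho.$$

Integration by parts, with $\partial_i\xi_j=\partial_j\xi_i$ and repeated indices summed, gives

$$2\langle L\boldsymbol\xi\cdot B\boldsymbol\xi\rangle=\langle\xi_i\xi_j\,LB_{ij}\rangle+\langle\nabla\xi_i\cdot B\nabla\xi_i\rangle,$$

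$$\int\big[(\nabla\cdot\rho\boldsymbol\xi)^2+\rho\,\xi_i\xi_j\partial_i\partial_j\rho\big]=\tfrac12\int\rho^2\big[(\nabla\cdot\boldsymbol\xi)^2+\nabla\xi_i\cdot\nabla\xi_i\big].$$

Substituting in $2m_3=\langle|\nabla L\theta|^2\rangle+4\langle\rho(L\theta)^2\rangle$, we find

$$2m_3=\langle\xi^2\rangle+\sum_i\mathcal G[\xi_i]+\tfrac12\langle\rho(\nabla\cdot\boldsymbol\xi)^2\rangle,\qquad
\mathcal G[F]=\langle(LF)^2+\nabla F\cdot(B+\tfrac12\rho)\nabla F\rangle. \tag{A1}$$

The form $\mathcal G$ does not couple different angular momenta. Take $F=H_\ell\,g(s)$, with $H_\ell$ a homogeneous harmonic polynomial of degree $\ell$. Up to a common factor, $\langle F^2\rangle$ becomes $\int w_\ell g^2ds$ with $w_\ell=\rho s^{\ell+1/2}$. Moreover

$$LF=H_\ell(\mathcal L_\ell g+\ell yg),\qquad \mathcal L_\ell g=-(w_\ell sg')'/w_\ell.$$

Three contributions to $\mathcal G$ must be evaluated, each as an integrand against $w_\ell$.

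- Using $(\mathcal L_\ell g)'=\mathcal L_{\ell+1}g'+2(y+sp)g'$, the term $(LF)^2$ gives
$$s^2g''^2+2s[(\ell+1)y+sp]g'^2+(\ell^2y^2+\ell\mathcal L_\ell y)g^2.$$
Here $\mathcal L_\ell y=1-h-y^2-(\ell-1)p$, by (B2) below.
- The term $\chi|\nabla F|^2$, with $\chi=y+\rho/2$, gives $2s\chi g'^2+\ell(2y\chi-\chi')g^2$.
- The term $p(\mathbf r\cdot\nabla F)^2$ gives $p(\ell g+2sg')^2$.

Their sum is

$$\mathcal G_\ell=\int w_\ell\Big\{s^2g''^2+s[(2\ell+4)y+6sp+\rho]g'^2+4\ell sp\,gg'+\ell[1+(\ell+1)y^2]g^2\Big\}ds. \tag{A2}$$

For $\ell=1$, Eq. (B3) turns (A2), divided by $\int w\,ds$, into

$$\mathcal E[g]-\langle\rho sg'^2\rangle_w+\langle(3-2h)g^2\rangle_w. \tag{A3}$$

For $\ell=3$ we use $6s^2pg'^2+12sp\,gg'\ge-6pg^2$ and

$$\int w_3(2y^2-p)g^2ds=\int w_3\,y\Big(\frac{7g^2}{2s}+2gg'\Big)ds.$$

These give

$$\mathcal G_3-3\int w_3g^2ds\ge\int w_3\frac ys\big(21g^2+12sgg'+10s^2g'^2\big)ds\ge0. \tag{A4}$$

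*Monopole.* Here $\xi_i=x_iu$. The divergence term of (A1) contributes

$$\langle\rho(3u+2su')^2/4s\rangle_w=\langle\rho su'^2+3hu^2\rangle_w.$$

Adding $\langle u^2\rangle_w$ and (A3) gives (5).

*Quadrupole.* With $H=x_1x_2$, the polynomial $H_{3,i}=x_iH-\frac15r^2\partial_iH$ is harmonic, and

$$\xi_i=U\,\partial_iH+f'H_{3,i},\qquad \nabla\cdot\boldsymbol\xi=5HU'.$$

The angular averages of $H^2$ and $|\nabla H|^2$ are $r^4/15$ and $2r^2/3$. In the normalization of (A3), the divergence term is therefore $\frac52\langle\rho sU'^2\rangle_w$. This term and the $\ell=1$ components give the quotient in (6). By (A4), the $\ell=3$ components have a quotient of at least $4$. This proves (6).

## Appendix B: Properties of the ground state

In terms of $y$, Eq. (1) and its derivative read

$$s(p-y^2)+\tfrac32y+s+\rho=\mu, \tag{B1}$$

$$sp'+(\tfrac52-2sy)p=y^2+h-1. \tag{B2}$$

Since $\psi$ decreases, $y\ge0$. A zero of $y$ would be a minimum, where the left side of (B2) is nonnegative while the right side is $-1$. Hence $y>0$.

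Next, $y\to1$ at infinity. Indeed (B1) reads $y'=y^2-1+O((1+y)/s)$. A value $y\ge1+\varepsilon$ at large $s$ would lead to blow-up, and a value $y\le1-\varepsilon$ would lead to negative $y$.

Suppose that $y$ decreased somewhere. It would then have a local maximum $s_1\ge0$ followed by smaller values. At $s_1$, Eq. (B2) gives $y^2+2y\rho\le1$, so $y(s_1)<1$. There would then be a minimum $s_2>s_1$ with $y(s_2)<y(s_1)$, at which $y^2+2y\rho\ge1$. This is impossible, since both $y$ and $\rho$ are smaller at $s_2$. Hence $p\ge0$. By (B1) and (B2), $p$ and $p'$ are bounded, so the integrations by parts below have no boundary terms.

From (B2) and $w'=(3/2s-2y)w$ we obtain

$$\langle(1-h)F\rangle_w=\langle y^2F+spF'\rangle_w,\qquad \langle2yF\rangle_w=\Big\langle F'+\frac{3F}{2s}\Big\rangle_w. \tag{B3}$$

By definition $k=\langle y^2\rangle_w$. Taking $F=1$, $1/s$ and $y$ in the appropriate identity gives

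$$\langle h\rangle_w=1-k,\qquad \kappa=\langle y/s\rangle_w,\qquad k=\tfrac12\langle p\rangle_w+\tfrac34\kappa. \tag{B4}$$

Since $y$ increases, Chebyshev's inequality gives $\langle y\rangle\langle s\rangle\le\langle sy\rangle=\frac34$. Thus $\kappa=\langle y\rangle/\langle s\rangle\le3/\langle r^2\rangle^2$.

The identity on which (11) rests is

$$\tfrac34\kappa-k^2=V+\Big\langle p\Big(3q+\frac{y^2}2+\frac p2+\frac{3y}{4s}\Big)\Big\rangle_w,\qquad q=syp,\quad V=\operatorname{Var}(y^2). \tag{B5}$$

To prove it, take $F=2y^2-p-3y/4s$. Since $(s^{3/2}h^2)'=-4whF$, we have $\langle hF\rangle_w=0$. By (B4), $\langle F\rangle_w=\frac34\kappa$. The first identity in (B3) therefore gives

$$\tfrac34\kappa=\langle y^2F\rangle_w+\langle spF'\rangle_w.$$

The second identity, applied to $y^3$ and to $sp^2$, gives

$$\langle y^2F\rangle_w=\langle y^4+\tfrac12py^2\rangle_w,\qquad
\langle spF'\rangle_w=\Big\langle3pq+\frac{p^2}2+\frac{3yp}{4s}\Big\rangle_w.$$

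Subtracting $k^2$ yields (B5). Its right side is positive, because $p\equiv0$ would force $y=1$ and $h=0$. Hence $\Gamma>0$.

## Appendix C: Variance bounds

We use a classical inequality of Chernoff type [12]. Let $m(s)>0$ be a weight. Suppose that $\Phi$ vanishes at $0$ and $\infty$, and that $-\Phi'=m\phi$ with $\phi'>0$. Then

$$\int m\,(u-u_m)^2ds\le\int\frac{\Phi}{\phi'}\,u'^2ds, \tag{C1}$$

where $u_m$ is the mean of $u$ with weight $m$. It follows by integrating

$$[u(b)-u(a)]^2\le[\phi(b)-\phi(a)]\int_a^b\frac{u'^2}{\phi'}ds$$

against $m(a)m(b)$ over $a<b$. We make three choices.

(i) Take $m=hw$ and $\Phi=\rho ws$. Then $\phi=2s-5/(4y)$ and $\phi'\ge2$. This proves (10).

(ii) Take $m=w$ and $\Phi=ws$. Then $\phi'=2(y+sp)$. With $u=y^2$ we obtain

$$V\le\Big\langle\frac{2pq\,y^2}{q+y^2}\Big\rangle_w\le2\langle py^2\rangle_w. \tag{C2}$$

(iii) Take $m=w$ and $\Phi=ws\sigma$, with $\sigma=\rho^{-1}\int_s^\infty\rho\,ds$. Then $\phi=s-\frac52\sigma$. Since $y$ increases, $\sigma\le1/(2y)$, so $\sigma'=2y\sigma-1\le0$ and $\phi'\ge1$.

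To bound $\sigma$ in case (iii), note that (B2) gives

$$[\rho(\rho+y+2sp)]'=-2\rho(1+p).$$

Integrating from $s$ to infinity shows that $2\sigma\le\rho+y+2sp$.

Now let $v=u'$ and split

$$\mathcal E=\mathcal K+\langle s(4y+6sp)v^2\rangle_w,\qquad \mathcal K=\langle s^2v'^2+2s(\rho+y)v^2\rangle_w.$$

Case (iii) yields

$$\operatorname{Var}u\le\tfrac12\langle s(\rho+y+2sp)v^2\rangle_w\le\tfrac14\mathcal K+\langle s^2pv^2\rangle_w, \tag{C3}$$

which implies (9).

## Appendix D: Proof of the covariance inequality

We first need a second lower bound on $\mathcal K$, supplied by the center of mass mode. Its radial amplitude corresponds to $\varphi=ys^{-1/2}>0$, and (B2) gives

$$\mathcal L_2\varphi=\Big(\frac1y+\frac1s-2y-2\rho\Big)\varphi.$$

Expanding $\int w_2\,s\,(v'-v\varphi'/\varphi)^2ds\ge0$ and integrating by parts, we find

$$\mathcal K\ge\langle sv^2/y\rangle_w. \tag{D1}$$

For $0<\alpha<4$, Eqs. (C3) and (D1) give

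$$\mathcal E-\alpha\operatorname{Var}u\ge\Big\langle\frac{s\,d_\alpha}{4y}v^2\Big\rangle_w,\qquad d_\alpha=4-\alpha+16y^2+4(6-\alpha)q.$$

By (B3),

$$-\operatorname{Cov}(h,u)=\operatorname{Cov}(y^2,u)+\langle spv\rangle_w.$$

We use $2|\operatorname{Cov}(y^2,u)|\le V/\alpha+\alpha\operatorname{Var}u$ and complete the square in $v$. This gives

$$2|\operatorname{Cov}(h,u)|-\mathcal E\le\Gamma_\alpha,\qquad \Gamma_\alpha=\frac V\alpha+\Big\langle\frac{4pq}{d_\alpha}\Big\rangle_w.$$

Replacing $u$ by $tu$ and optimizing over $t$ yields $\operatorname{Cov}(h,u)^2\le\Gamma_\alpha\mathcal E$. It remains to obtain the two entries of (7).

*The choice $\alpha=3/2$.* Since $d_\alpha\ge5/2$,

$$\Gamma_{3/2}\le\tfrac23V+\tfrac85\langle pq\rangle_w=\tfrac8{15}\big(\tfrac54V+3\langle pq\rangle_w\big).$$

By (B5) and (C2), the bracket is at most $\frac34\kappa-k^2$. This is the second entry.

*The choice $\alpha=2$.* Put $S=q+y^2$. Then

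$$\Gamma_2=\frac V2+\Big\langle\frac{2pq}{1+8S}\Big\rangle_w.$$

Equations (B4) and (B5) give

$$k(1-k)\ge V+\tfrac12\langle p(1+S+5q)\rangle_w.$$

In view of (C2), the bound $\Gamma_2\le\frac3{20}k(1-k)$ follows from the pointwise inequality

$$\frac7{10}\,q\Big(1-\frac qS\Big)+\frac{2q}{1+8S}-\frac38q\le\frac3{40}(1+S).$$

Maximizing the left side over $q$ at fixed $S$ reduces this to

$$S\Big(\frac{13}{40}+\frac2{1+8S}\Big)^2\le\frac{21}{100}(1+S). \tag{D2}$$

Expand the square and use

$$\frac{4S}{(1+8S)^2}\le\frac18,\qquad \frac S{1+8S}\le t^2S+\frac{(1-t)^2}8\quad\text{with } t=\frac7{25}.$$

The left side of (D2) is then at most $0.20924+0.207545\,S$. This proves (D2), and hence (11).
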